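\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Splitting Algebras]{Splitting Algebras: A Short Proof of the Cohen-Macaulay Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloefkorn and Shelton proved that a finite ranked poset $\Gamma$ is Cohen-Macaulay exactly when it is uniform and the quadratic algebra $R_\Gamma$ is Koszul. We give a short proof of their theorem. The quadratic dual of $R_\Gamma$ is the algebra of a right cancellative monoid. We observe that each non-identity element of this monoid has a greatest suffix among the elements represented by paths in $\Gamma$. Chains of such elements then give a free resolution of the ground field, which is exact because cones are acyclic. The argument needs no normal form and quotes no result about splitting algebras.
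\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an arbitrary field. It is the ground field of every algebra and the coefficient field of every homology group.

Let $\Gamma$ be a finite ranked poset with least element $*$, and put $\Gamma_+=\Gamma\setminus\{*\}$. The notation $x\to y$ means that $x$ covers $y$. The quadratic algebra $R_\Gamma$ is generated by elements $r_x$, $x\in\Gamma_+$, subject to
$$ r_xr_y=0 \ \hbox{ for } x\not\to y, \qquad\qquad r_x\sum_{y\in\Gamma_+,\ x\to y} r_y=0. $$
We write $A'_\Gamma$ for its quadratic dual. When $\Gamma$ is {\it uniform} (see \ref{uniform}), $A'_\Gamma$ is the associated graded algebra of the {\it splitting algebra} $A_\Gamma$ of Gelfand, Retakh, Serconek and Wilson (\cite{GRSW}, \cite{RSW2}). This accounts for the interest in $R_\Gamma$, but it plays no part in our proof.

As in \cite{KS}, $\Gamma$ is called {\it Cohen-Macaulay} if, for all $a<b$, the order complex of the open interval $(a,b)$ has no reduced homology below its dimension. Our purpose is to give a short proof of the following theorem of Kloefkorn and Shelton, Theorem 1.2 of \cite{KS}.

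\begin{thm}\label{intro1}
A finite ranked poset $\Gamma$ is Cohen-Macaulay if and only if it is uniform and $R_\Gamma$ is Koszul.
\end{thm}

We know of two earlier proofs. The one in \cite{KS} starts from a Koszul criterion of Cassidy, Phan and Shelton \cite{CPS}, compares certain cohomology groups internal to $R_\Gamma$ with those of order complexes, and finishes by induction on rank. Kloefkorn \cite{K} later extended this approach to non-uniform posets. The second proof, which is the closest to ours, is due to Shelton \cite{Sh}. He writes down a complex of free $\gr A_\Gamma$-modules, uses the basis theorem of \cite{GRSW} to define a contracting homotopy, and verifies the homotopy in five cases. Identifying $\gr A_\Gamma$ with $A'_\Gamma$ then brings him back to $R_\Gamma$.

We work directly with the quadratic relations, which present $A'_\Gamma$ as the algebra of a monoid $M$. Write $p\preceq m$ if $m\in Mp$, and let $P\subset M$ consist of the elements represented by paths $x_1\to\cdots\to x_k$ in $\Gamma_+$. The key observation, Lemma \ref{greatest}, is that for $m\ne1$ {\it the set $\{p\in P\mid p\preceq m\}$ has a greatest element}. Its proof takes a few lines, and it replaces both the basis theorem and the homotopy calculation. It leads to the following formula, in which $|p|$ denotes length and $P_{\prec p}=\{q\in P\mid q\prec p\}$.

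\begin{thm}\label{intro2}
For every finite ranked poset $\Gamma$, uniform or not, and all $n\ge1$,
$$\Tor^{A'_\Gamma}_{n,k}(\F,\F)\cong\bigoplus_{p\in P,\ |p|=k}\tilde H_{n-2}(P_{\prec p}).$$
\end{thm}

For uniform $\Gamma$ the posets $P_{\prec p}$ turn out to be truncated intervals of $\Gamma$, and Theorem \ref{intro1} follows from one long exact sequence. Beyond elementary homological algebra and topology, we use only the fact that the Koszul property passes to the quadratic dual.

Several of the ideas have earlier sources. The uniform case of \ref{intro2}, and the resolution behind it, are Shelton's (see Section 6). The comparison of intervals with truncated intervals, Lemma \ref{truncation}, is also from \cite{Sh} and goes back to an exact sequence in \cite{KS}; we include a shortened proof. A greatest divisor within a given family is what Garside theory calls a {\it head} \cite{DDGKM}, and resolutions built from chains in such a family are known for Garside groups \cite{CMW}. Divisibility posets were used to compute $\Tor$ over monoid algebras in \cite{LS} and \cite{PRS}. Testing exactness one monomial at a time is the method of cellular resolutions \cite{BS}; a version for right cancellative monoids appears in \cite[Section 9]{YZ}. What we add is that these ideas apply directly to the presentation of $A'_\Gamma$.

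The paper is arranged as follows. Section 2 introduces the monoid, and Section 3 contains the topological lemma. Theorem \ref{intro2} is proved as Theorem \ref{tor}, and Theorem \ref{intro1} as Theorem \ref{main}. The last two sections are not needed for the proof: Section 6 recovers two further results of \cite{Sh} and \cite{KS}, and Section 7 gives examples.

\section{Definitions and preliminaries}

We use the terminology of \cite{KS} for posets.

\begin{defn}
A finite poset $\Gamma$ with least element $*$ is {\it ranked} if, for each $x$, all maximal chains of $[*,x]$ have a common length $\rk(x)$. For $i\ge0$ we put
$$S_x(i)=\{y\le x\mid \rk(y)=\rk(x)-i\}.$$
\end{defn}

\begin{defn}\label{uniform}
Call two elements of $S_x(1)$ {\it adjacent} if they cover a common element of $\Gamma$. The poset $\Gamma$ is {\it uniform} if $S_x(1)$ is connected under adjacency for every $x\in\Gamma_+$.
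\end{defn}

The condition on $x$ is automatic when $\rk(x)\le2$.

Of the standard equivalent definitions of the Koszul property we use this one: a connected graded algebra $A$ is {\it Koszul} if $\Tor^A_{n,k}(\F,\F)=0$ for $n\ne k$. Here $n$ is the homological degree and $k$ the internal degree. A quadratic algebra is Koszul if and only if its quadratic dual is Koszul. See \cite[Chapter 2]{PP}.

\begin{defn}
Consider words in the alphabet $\Gamma_+$.

(1) A {\it move} replaces two consecutive letters $xy$ of a word by $xz$, where $x\to y$ and $x\to z$. The monoid of words modulo moves is denoted $M$.

(2) For $p,m\in M$ we write $p\preceq m$, and call $p$ a {\it suffix} of $m$, if $m\in Mp$. Equivalently, some word for $m$ ends in a word for $p$.

(3) A {\it path} is a word $x_1\cdots x_k$ with $k\ge1$ and $x_1\to\cdots\to x_k$. The set of elements of $M$ that are represented by at least one path is denoted $P$.
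\end{defn}

A tensor $\sum c_{xy}\,x\otimes y$ is orthogonal to the relations of $R_\Gamma$ exactly when $c_{xy}=0$ for $x\not\to y$ and $\sum_yc_{xy}=0$ for each $x$. The space of these tensors is spanned by the differences $x\otimes y-x\otimes z$ with $x\to y$ and $x\to z$. Thus $A'_\Gamma$ is the monoid algebra $\F M$.

Moves change neither the length nor the first letter of a word. So each $m\ne 1$ in $M$ has a well-defined length $|m|\ge 1$ and a well-defined first letter, and $\preceq$ is a partial order.

\begin{lemma}\label{cancel}
The monoid $M$ is right cancellative.
\end{lemma}

\begin{proof}
If two words differ by a move, then after deleting their last letters they are equal or differ by a move. Hence $ux=vx$ implies $u=v$, for $u,v\in M$ and any letter $x$.
\end{proof}

\section{The Order Complexes of Truncated Intervals}

The {\it order complex} $\Delta(Q)$ of a finite poset $Q$ has the chains of $Q$ as its simplices. We write $\tilde C(Q)$ for its augmented chain complex, in which the empty chain has degree $-1$, and $\tilde H_i(Q)$ for the homology of $\tilde C(Q)$. If $Q$ has a greatest element, then $\Delta(Q)$ is a cone and $\tilde C(Q)$ is exact. We call $Q$ {\it spherical} if $\tilde H_i(Q)=0$ for $i<\dim\Delta(Q)$. Thus $\Gamma$ is Cohen-Macaulay when all of its open intervals are spherical.

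The following notation comes from \cite{RSW4}.

\begin{defn}
For $1\le k\le\rk(x)$, let $\Gamma_{x,k}$ be the subposet $S_x(1)\cup\cdots\cup S_x(k-1)$ of $\Gamma$.
\end{defn}

Its order complex has dimension $k-2$, and $\Gamma_{x,\rk(x)}=(*,x)$.

\begin{lemma}[\cite{Sh}]\label{truncation}
$\Gamma$ is Cohen-Macaulay if and only if every $\Gamma_{x,k}$ is spherical. In that case $\Gamma$ is uniform.
\end{lemma}

\begin{proof}
Let $1\le k<\rk(x)$. A chain of $\Gamma_{x,k+1}$ that does not lie in $\Gamma_{x,k}$ consists of an element $a\in S_x(k)$ and a possibly empty chain of $(a,x)$. The long exact sequence of the pair therefore reads
$$\tilde H_{i+1}(\Gamma_{x,k+1})\longrightarrow\bigoplus_{a\in S_x(k)}\tilde H_i((a,x))\longrightarrow\tilde H_i(\Gamma_{x,k})\longrightarrow\tilde H_i(\Gamma_{x,k+1}).$$
The posets in the two middle terms have dimension $k-2$. If $\Gamma_{x,k+1}$ is spherical, the outer terms vanish for $i<k-2$, and so
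$$\Gamma_{x,k}\hbox{ is spherical}\iff (a,x)\hbox{ is spherical for all }a\in S_x(k).$$
Both directions of the first assertion follow by descending induction on $k$, starting from $\Gamma_{x,\rk(x)}=(*,x)$.

For $\rk(x)\ge3$, $\Delta(\Gamma_{x,3})$ is the bipartite graph of covering relations between $S_x(1)$ and $S_x(2)$. If $\Gamma_{x,3}$ is spherical, this graph is connected, and so $S_x(1)$ is connected under adjacency.
\end{proof}

\section{The Resolution}

In this section $\Gamma$ is any finite ranked poset and $A=A'_\Gamma=\F M$. We restate and prove Theorem \ref{intro2}.

\begin{thm}\label{tor}
For all $n\ge1$,
$$\Tor^A_{n,k}(\F,\F)\cong\bigoplus_{p\in P,\ |p|=k}\tilde H_{n-2}(P_{\prec p}).$$
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{greatest}
For each $m\ne1$ in $M$, the poset $P_{\preceq m}=\{p\in P\mid p\preceq m\}$ has a greatest element.
\end{lemma}

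\begin{proof}
Single letters are paths, so $P_{\preceq m}$ is not empty. Choose $p\in P_{\preceq m}$ of maximal length. Some word for $m$ has the form $uv$, where $v$ is a word for $p$. We claim that every word for $m$ has this form.

A move inside $u$ or inside $v$ preserves the form. Any other move would involve the last letter $t$ of $u$ and the first letter $x$ of $v$, and would require $t\to x$. But a path representing $p$ also begins with $x$, so placing $t$ in front of it would give a path. Then $tp\in P_{\preceq m}$, contrary to the choice of $p$. This proves the claim.

Now let $q\in P_{\preceq m}$. Some word for $m$ ends in a word for $q$. By the claim, the same word ends in a word for $p$. Since $|q|\le|p|$, we get $q\preceq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
For $n\ge0$, let $K_n$ be the vector space whose basis consists of the symbols
$$(p_1,\ldots,p_n\,;m),\qquad p_i\in P,\quad m\in M,\quad p_1\prec\cdots\prec p_n\preceq m.$$
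We give such a symbol internal degree $|m|$, let $M$ act by left multiplication on the entry $m$, and define an $A$-linear map $\partial:K_n\to K_{n-1}$ by
$$\partial(p_1,\ldots,p_n\,;m)=\sum_{i=1}^n(-1)^{i-1}(p_1,\ldots,\widehat{p_i},\ldots,p_n\,;m).$$

The symbols with a fixed $m$ span a copy of $\tilde C(P_{\preceq m})$, with degrees raised by one, and $K$ is the direct sum of these complexes. For $m\ne1$ the summand is exact, by \ref{greatest}. For $m=1$ it is $\F$, in degree $0$. So $K$ is a resolution of the trivial module $\F$. Moreover $K_0=A$, and for $n\ge1$ Lemma \ref{cancel} shows that $K_n$ is the free $A$-module on the symbols with $m=p_n$.

Hence $\Tor^A(\F,\F)$ is the homology of $\F\otimes_AK$. In degree $n\ge1$ this complex has the basis $(p_1,\ldots,p_{n-1},p\,;p)$. The last term in the boundary of such a symbol is $\pm(p_1,\ldots,p_{n-1}\,;p)$, which lies in $A_+K_{n-1}$ and so becomes zero. The other terms form the boundary of the $(n-2)$-simplex $(p_1,\ldots,p_{n-1})$ of $\Delta(P_{\prec p})$. Thus $\F\otimes_AK$ is the direct sum of $\F$, in degree $0$, and the complexes $\tilde C(P_{\prec p})$ for $p\in P$, with degrees raised by two. The summand belonging to $p$ has internal degree $|p|$.
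\end{proof}

\section{The Main Theorem}

We can now prove Theorem \ref{intro1}.

\begin{thm}\label{main}
For a finite ranked poset $\Gamma$, the following are equivalent.

{\rm (1)} $\Gamma$ is uniform and $R_\Gamma$ is Koszul.

{\rm (2)} $\Gamma$ is Cohen-Macaulay.
\end{thm}

It remains to identify the posets that occur in \ref{tor}. Note that there is a path with $k$ letters starting at $x$ exactly when $1\le k\le\rk(x)$.

\begin{lemma}\label{paths}
Let $\Gamma$ be uniform and $1\le k\le\rk(x)$.

{\rm (1)} All paths with $k$ letters starting at $x$ represent the same element $e(x,k)$ of $M$.

{\rm (2)} Taking first letters is a poset isomorphism $P_{\prec e(x,k)}\to\Gamma_{x,k}$.
\end{lemma}

\begin{proof}
(1) This is clear for $k\le2$. Let $k\ge3$. By induction on $k$, a path with $k$ letters that begins with $xy$ represents $x\,e(y,k-1)$. If $y,z\in S_x(1)$ both cover $c$, then $\rk(c)\ge k-2\ge1$ and
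$$x\,e(y,k-1)=xy\,e(c,k-2)=xz\,e(c,k-2)=x\,e(z,k-1).$$
By uniformity, $x\,e(y,k-1)$ is the same for all $y\in S_x(1)$.

(2) By (1), every element of $P$ has the form $e(y,j)$. So it suffices to show, for all $e(y,j)$ and $e(x,k)$ with $j\le k$, that
$$e(y,j)\preceq e(x,k)\iff y\in S_x(k-j).$$
If $y\in S_x(k-j)$, represent $e(x,k)$ by a path through $y$; this path ends in a path for $e(y,j)$. For the converse, consider the words $x_0\cdots x_{k-1}$ with $x_i\in S_x(i)$ for all $i$. This set of words contains the paths for $e(x,k)$ and is closed under moves, so it contains every word for $e(x,k)$. If one of these ends in a word for $e(y,j)$, then $y=x_{k-j}\in S_x(k-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Cohen-Macaulay poset is uniform by \ref{truncation}, so we may assume that $\Gamma$ is uniform. Then \ref{tor} and \ref{paths} give, for $n,k\ge1$,
$$(\dagger)\qquad\Tor^{A'_\Gamma}_{n,k}(\F,\F)\cong\bigoplus_{\rk(x)\ge k}\tilde H_{n-2}(\Gamma_{x,k}).$$
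Since $\Delta(\Gamma_{x,k})$ has dimension $k-2$, the algebra $A'_\Gamma$ is Koszul if and only if every $\Gamma_{x,k}$ is spherical. By quadratic duality the first condition says that $R_\Gamma$ is Koszul. By \ref{truncation} the second says that $\Gamma$ is Cohen-Macaulay.
\end{proof}

\section{Connection to Other Theorems of Kloefkorn and Shelton}

Formula $(\dagger)$ is the uniform case of Theorem 1.1 of \cite{Sh}, and under the identification in \ref{paths} the complex $K$ becomes Shelton's resolution, up to signs. For non-uniform $\Gamma$ his theorem and \ref{tor} concern different algebras, since $\gr A_\Gamma$ is then not quadratic.

The other principal result of \cite{KS}, Theorem 1.1 there, was a step in the original proof of \ref{main}. We did not use it, and it can now be obtained as a consequence. Let $R_\Gamma(n,0)$ be the span of the monomials $r_{x_{n+1}}\cdots r_{x_1}$ with $\rk(x_i)=i$. Left multiplication by $d=\sum_{x\in\Gamma_+}r_x$ makes these spaces into a cochain complex, whose cohomology is written $H_{R_\Gamma}(n,0)$. The argument below uses the filtration by rank, as in \cite{K}.

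\begin{cor}[\cite{KS}]
If $\Gamma$ is uniform and $R_\Gamma$ is Koszul, then $H^n(\Delta(\Gamma_+))\cong H_{R_\Gamma}(n,0)$ for all $n\ge 0$.
\end{cor}

\begin{proof}
Let $Y_n$ be the order complex of $\{x\in\Gamma_+\mid\rk(x)\le n+1\}$. Sorting simplices by their top element gives
$$H^i(Y_n,Y_{n-1})\cong\bigoplus_{\rk(x)=n+1}\tilde H^{i-1}((*,x)),$$
which vanishes for $i\ne n$ by \ref{main}. Just as for the skeleta of a CW complex, it follows that $H^*(\Delta(\Gamma_+))$ is the cohomology of the complex formed by the spaces $D^n=H^n(Y_n,Y_{n-1})$ and the connecting maps.

Write chains in decreasing order. Since $\dim Y_n\le n$, the space $D^n$ is generated by the paths $x_{n+1}\cdots x_1$ with $\rk(x_i)=i$. Its relations, the coboundaries, are the sums of all such paths in which one letter $x_i$, $i\le n$, varies and the others are fixed. This is also a presentation of $R_\Gamma(n,0)$: the first family of relations of $R_\Gamma$ removes the words that are not paths, and the second imposes exactly these sums. The connecting map places one more letter in front of a path in all possible ways, so it is left multiplication by $d$.
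\end{proof}

\section{Two Examples}

The first example shows why suffixes must be taken in $M$ and not in a single word. The second applies \ref{tor} to a poset that is not uniform.

\begin{example}
Let $\Gamma$ be the lattice of subsets of $\{1,2,3\}$, and let $m$ be represented by the word $(123)(12)(3)$. The longest path at the end of this word is the letter $(3)$. One move turns the word into the path $(123)(13)(3)$. So the greatest element of $P_{\preceq m}$ is $m$ itself, and $\Delta(P_{\prec m})$ is a hexagon.
\end{example}

\begin{example}
Let $\Gamma$ be the union of two chains $x\to y\to z\to *$ and $x\to y'\to z'\to *$. It is neither uniform nor Cohen-Macaulay. The monoid has the single relation $xy=xy'$, and $P$ consists of the five letters together with $xy$, $yz$, $y'z'$, $xyz$ and $xy'z'$. The poset $P_{\prec p}$ is empty if $p$ is a letter, is the antichain $\{y,y'\}$ if $p=xy$, and is a non-empty chain in the other four cases. By \ref{tor}, $A'_\Gamma$ is Koszul, and hence so is $R_\Gamma$. This illustrates the known fact (see \cite{K}) that uniformity cannot be omitted from condition (1) of \ref{main}.
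\end{example}

\end{document}
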